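\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\bz}{\bar z}
\newcommand{\bv}{\bar v}
\newcommand{\hz}{\hat z}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Deep inelastic $e-\tau$ and $\mu-\tau$ conversion at order $\alpha_s$\\
with exact $\tau$ and heavy-quark masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the cross section of lepton flavor violating $e(\mu)-\tau$ conversion in deep inelastic scattering through order $\alpha_s$ in QCD. The result holds for any complex combination of scalar, vector and tensor lepton-quark operators of any quark flavor. It is exact in the $\tau$, charm and bottom masses, contains all interference terms, and allows for longitudinal polarization of beam and target. Earlier analyses of this operator set were made at leading order. The correction to the transition of a light quark into a heavy one is obtained in closed form, and the gluon channel is reduced to one integral of a rational function. We update the projected NA64 limits for light quarks and free them from the assumption that a single operator dominates. We also find that treating charm and bottom as massless partons fails at NA64 energies, and give the formulas that replace this approximation.
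\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses induce lepton flavor violation (LFV) among charged leptons only at an unobservable rate, so a signal would point to new interactions. Heavy mediators of such interactions leave four-fermion operators at low energy. These can be probed in the inclusive reaction
\begin{equation}
\ell+(A,Z)\to\tau+X,\qquad \ell=e,\mu. \label{proc}
\end{equation}

The ZEUS Collaboration searched for $ep\to\tau X$~\cite{ZEUS}, and fixed-target searches were proposed in Refs.~\cite{GKKM,Sher}. Gninenko {\it et al.}~\cite{GKKLZ} derived the reach of the NA64 experiment for all scalar, vector and tensor operators. They used the parton model, neglected all masses and took one operator at a time. The later analyses for fixed targets~\cite{Husek} and for the Electron-Ion Collider~\cite{EIC} cover more operators, but remain at leading order (LO) in QCD. Heavy-quark pair production has been treated with masses for scalar exchange~\cite{TUY,Kiyo}. Recently the reaction has also been proposed for neutrino telescopes~\cite{Maitra}.

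Several ingredients of a next-to-leading order (NLO) calculation are known. For vector currents they come from neutrino scattering~\cite{Gott,GKR,KR,GGR}, where charm production is known to the following order as well~\cite{Berger}. The massless scalar case appears in Ref.~\cite{Ratcliffe}, and a Ward identity relates the massive one to the structure functions of Ref.~\cite{KR}. The one-loop heavy-to-light vertices are known from $B$ decays~\cite{BFPS}. The tensor cross section cannot be assembled from these results. Yet tensor and heavy-quark operators are those for which Ref.~\cite{GKKLZ} expects new limits.

Here we derive the complete $O(\alpha_s)$ cross section of reaction~(\ref{proc}), Eqs.~(\ref{master})--(\ref{rule}). To our knowledge it is new, and so are its mass-dependent tensor, scalar-tensor and vector-tensor terms. The gain is in the accuracy and generality of the prediction. We do not claim a larger reach for NA64, and we have not carried out numerical convolutions with parton distribution functions (PDFs).

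\section{Theoretical setup}

We use the operator basis of Ref.~\cite{GKKLZ},
\begin{eqnarray}
\mathcal L&=&\sum_{if,XY}\Big[c_{S,XY}(\bar\tau P_X\ell)(\bar q_fP_Yq_i)
+c_{V,XY}(\bar\tau\gamma^\mu P_X\ell)(\bar q_f\gamma_\mu P_Yq_i)\nonumber\\
&&\qquad+\,\delta_{XY}\,c_{T,XX}(\bar\tau\sigma^{\mu\nu}P_X\ell)(\bar q_f\sigma_{\mu\nu}P_Xq_i)\Big]+{\rm H.c.},
\end{eqnarray}
with $X,Y=L,R$. The coefficients are complex and depend on the flavors $i,f$. They define the LFV scales through $|c|=\Lambda^{-2}$.

The coefficients and PDFs are $\overline{\rm MS}$ quantities at the scale $\mu$. The $u,d,s$ quarks are massless partons. Heavy quarks have pole masses $M_{i,f}$ and occur only in the final state. We work in collinear factorization at leading twist, and neglect QED corrections and the masses of the beam lepton and nucleon.

The two beam chiralities do not interfere. Different pairs $(i,f)$ can interfere only through a closed quark loop attached to two gluons, which is of order $\alpha_s^2$. We therefore fix $X$, $i$ and $f$. The lepton line then enters only through the Dirac matrix acting on the quark line,
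\begin{equation}
\V=\sum_{I,Y}c_{I,XY}\,(\bar u_\tau\Gamma_IP_Xu_\ell)\,\Gamma^IP_Y
=\begin{pmatrix}F&\tilde G\\ G&\tilde F\end{pmatrix},
\qquad \Gamma_I=1,\gamma_\mu,\sigma_{\mu\nu}. \label{vertex}
\end{equation}
We use the chiral representation with left-handed components on top. The $2\times2$ blocks $F,\tilde F$ contain the scalar and tensor couplings, and $G,\tilde G$ the vector ones. Calculating for arbitrary $\V$ gives all interference terms at once.

\section{Observables}

Let $k$, $k'$, $P$ and $p$ be the momenta of the beam lepton, $\tau$, nucleon and incoming parton, and let $q=k-k'$. We define
\begin{equation}
s=2k\cdot P,\quad y=\frac{q\cdot P}{k\cdot P},\quad Q^2=-q^2=xys,\quad
z=\frac{Q^2}{2p\cdot q},\quad \rho=\frac{m_\tau^2}{xs},\quad \eta=1-y-\rho .
\end{equation}
We work in the Breit frame and measure momenta, including those in Eq.~(\ref{vertex}), in units of $Q$. With $p^\pm=p^0\pm p^3$, the $(+,-,x)$ components are
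\begin{equation}
q=(-1,1,0),\quad p=(1/z,0,0),\quad k=\frac{(\eta,1,\sqrt\eta)}{y},\quad
k'=\frac{(1-\rho,1-y,\sqrt\eta)}{y}.
\end{equation}
The physical region is $\eta\ge0$. We write $\bz=1-z$, $m_{i,f}=M_{i,f}/Q$, $a_q=C_F\alpha_s/2\pi$ and $a_g=T_F\alpha_s/2\pi$, with $C_F=4/3$ and $T_F=1/2$.

\subsection{Differential cross section}

For a beam of definite helicity,
\begin{equation}
\frac{d^2\sigma}{dx\,dy}=\frac{xs\,y^2}{16\pi}\sum_{\tau\ \rm spin}\ \sum_{j,h}
\int_x^1\frac{dz}{z}\,K_{j,h}(z)\,f_{j,h}(x/z,\mu), \label{master}
\end{equation}
where $f_{j,h}$ is the density of parton $j$ with helicity $h$ in the nucleus. We now state the kernels $K_{j,h}$. They are derived in the Appendix.

{\it Quark channel.} Let a left-handed light quark $q_i$ turn into a quark of mass $m\equiv m_f$. Put
\begin{gather}
\lambda=\frac1{1+m^2},\quad \hz=\frac z\lambda,\quad \zeta=1-\hz,\quad \omega=\frac\zeta\bz,\quad
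l=\frac{\ln(1-\lambda)}\lambda,\quad L=\ln\frac{Q^2+M_f^2}{\mu^2}-(1-\lambda)l,\\
F_0=\tfrac12(F_{11}+F_{22}),\quad D=F_{22}-F_{11},\quad \Sigma=G_{11}+G_{22},\\
B_0=F_{22}+mG_{22},\quad B_+=G_{12}+mF_{12},\quad \B=|B_0|^2+|B_+|^2 .
\end{gather}
The kernel vanishes for $\hz>1$. For $\hz\le1$ it is
\begin{equation}
K_q=\B\,\delta(\zeta)+a_q\Big[\B\,U+\delta(\zeta)\,\re(B_0^*B_0'+B_+^*B_+')+\omega\bar R_1\Big]. \label{Kq}
\end{equation}
The function common to all operators is
\begin{eqnarray}
U&=&P(\hz)\ln\frac{Q^2+M_f^2}{\mu^2}
+(1+\hz^2)\left\{\Big[\frac{2\ln\zeta-\ln\bz}{\zeta}\Big]_+-\frac{\ln\hz}{\zeta}\right\}
-2\hz\Big[\frac1\zeta\Big]_+\nonumber\\
&&+\,\zeta-2\omega+\frac{\omega}{2\bz}-\delta(\zeta)\Big[4+\frac{\pi^2}3+\Big(1-\frac{3\lambda}2\Big)l\Big], \label{U}
\end{eqnarray}
where $P(\hz)=[(1+\hz^2)/\zeta]_+$ and the plus prescription refers to $0\le\hz\le1$. The operator-dependent terms are
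\begin{eqnarray}
B_0'&=&(6-3L)F_0+\tfrac12LD+m\big[(1+2l)G_{22}-(1+l)G_{11}\big],\qquad
B_+'=m(L+2l)F_{12}, \label{Bp}\\
\bar R_1&=&\Big[\frac32(1+\hz)-zm^2\Big]|B_+|^2+2z\,\re B_0^*D
+\Big(zm^2+\frac\zeta2\Big)\big(|D|^2+|G_{21}|^2\big)\nonumber\\
&&+\,z\Big(1-\frac\omega2\Big)\big(|\Sigma|^2+|F_{21}|^2\big)+\frac{2-\omega+\zeta^2}{2z}|F_{12}|^2\nonumber\\
&&+\,m\,\re\Big[2z(F_{21}^*G_{21}-\Sigma^*D)+z\Big(2-\frac1\bz\Big)\Sigma^*B_0
-\Big(\hz+\frac1\bz\Big)B_+^*F_{12}\Big]. \label{R1bar}
\end{eqnarray}

Right-handed quarks follow from parity: reverse all helicities and exchange $L\leftrightarrow R$ in the coefficients. Incoming antiquarks $\bar q_f$ follow from charge conjugation: exchange $M_i\leftrightarrow M_f$, keep $c_S$, and replace $c_T\to-c_T$ and $c_{V,XL}\leftrightarrow-c_{V,XR}$.

{\it Gluon channel.} In $\ell g\to\tau q_f\bar q_i$ both masses are arbitrary. Let $v=1-\bv$ be the fraction of $q^-$ carried by $q_f$, and put
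\begin{equation}
\chi=\bz-z\Big(\frac{m_f^2}{v}+\frac{m_i^2}{\bv}\Big),\qquad \chi_n=\chi-\theta_n .
\end{equation}
Here $(\theta_1,\theta_2)=(1,0)$ for gluon helicity $h=-$, and $(0,1)$ for $h=+$. We introduce the rows
\begin{equation}
\begin{array}{llll}
a_1=(0,v,0,m_f),&e_1=(1,0,0,0),&b_1=(\bv,0,-m_i,0),&d_1=(0,1,0,0),\\
a_2=(-m_f,0,-v,0),&e_2=(0,0,0,1),&b_2=(0,m_i,0,-\bv),&d_2=(0,0,1,0),
\end{array} \label{rows}
\end{equation}
and write $(a|b)=a\V b^T$. Then $K_{g,h}=a_g\int dv\,R_h$, integrated over the part of $0<v<1$ where $\chi\ge0$, with
\begin{eqnarray}
R_h&=&\sum_{n}\left[\frac{\chi_n^2\,|(e_n|b_n)+(a_n|d_n)|^2}{v\bv}
+\frac{z\chi\,|(a_n|b_n)|^2}{(v\bv)^2}+\frac\chi z(\chi-2\theta_n)^2|(e_n|d_n)|^2\right]\nonumber\\
&+&\sum_{n\ne n'}\left[\frac{\chi_n^2|(e_n|b_{n'})|^2+\chi_{n'}^2|(a_n|d_{n'})|^2}{v\bv}
+\frac\chi z\Big|\frac{z\,(a_n|b_{n'})}{v\bv}+(\chi-1)(e_n|d_{n'})\Big|^2\right]. \label{Rg}
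\end{eqnarray}

For two heavy quarks the integral is finite. If $m_i=0$, the range is $0<\bv<\omega$ and $R_h$ has a pole $\B\,\mathcal P/\bv$ for each helicity of $q_i$. This pole term is integrated by the rule
\begin{equation}
\mathcal P\int_0^\omega\frac{d\bv}{\bv}\ \to\ \mathcal P\ln\frac{Q^2\zeta^2}{\mu^2z\bz}+\mathcal E,\qquad
(\mathcal P,\mathcal E)=\begin{cases}(\hz^2,\,1-\hz^2),&\text{$g$ and $q_i$ of equal helicity},\\
(\zeta^2,\,-\zeta^2),&\text{opposite helicity}.\end{cases} \label{rule}
\end{equation}
If $m_f=0$, the pole at $v=0$ is treated in the same way, with the antiquark Born term.

\subsection{Heavy-quark pairs}

For the $c\bar c$ and $b\bar b$ operators only the gluon channel contributes. Take $m_i=m_f=m$, keep the scalar and tensor couplings with $Y=L$, and abbreviate $\varsigma=zm^2$ and $p_\chi=\chi^2+(1-\chi)^2$. Equation~(\ref{Rg}) gives
\begin{eqnarray}
R_++R_-&=&\frac{p_\chi}{v\bv}\Big(|\bv F_{11}+vF_{22}|^2+2m^2|F_{12}|^2\Big)
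+\frac{2\chi}z\big[1+(1-\chi)^2\big]|F_{12}|^2\nonumber\\
&&+\,2z\chi\Big(\frac{m^2|F_{11}|^2}{v^2}+\frac{m^2|F_{22}|^2}{\bv^2}+|F_{21}|^2+\frac{m^4|F_{12}|^2}{(v\bv)^2}\Big).
\end{eqnarray}
Let $\beta^2=1-4\varsigma/\bz$ and $\mathcal L_\beta=\ln[(1+\beta)/(1-\beta)]$. The integrals of $1$, $(v\bv)^{-1}$ and $(v\bv)^{-2}$ are $\beta$, $2\mathcal L_\beta$ and $4\mathcal L_\beta+2\beta\bz/\varsigma$, and the terms in $(v\bv)^{-3}$ cancel. Hence
\begin{eqnarray}
K_{g,+}+K_{g,-}&=&a_g\Big[I_S|F_0|^2+\tfrac14I_0|D|^2+I_+|F_{12}|^2+I_-|F_{21}|^2\Big],\label{pair}\\
I_S&=&2\mathcal L_\beta\big[z^2+\bz^2-4\varsigma(1-2z)+8\varsigma^2\big]+4\beta\bz(z+2\varsigma),\nonumber\\
I_0&=&2\mathcal L_\beta\big[z^2+\bz^2+4\varsigma(1-2z)-8\varsigma^2\big]-4\beta\big[z^2+\bz^2-z\bz+2\varsigma\bz\big],\nonumber\\
I_+&=&2\beta\bz(1+z^2)/z-4z\varsigma\mathcal L_\beta,\qquad I_-=2\beta z\bz-4z\varsigma\mathcal L_\beta .\nonumber
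\end{eqnarray}
The function $I_S$ describes scalar exchange, as in Refs.~\cite{TUY,Kiyo}, and the other three belong to the tensor operator. Their lepton weights are given in Table~\ref{tab1}.

\subsection{Energy spectrum and integral cross section}

Since $E_\tau=(1-y)E_\ell$, the $\tau$ spectrum is the $x$ integral of Eq.~(\ref{master}). For light quarks it can be made explicit. The identity $\zeta/\bz^2=[\zeta/\bz^2]_+-\delta(\zeta)(1+l)/\lambda$ shows that $U$ has a finite limit as $m\to0$. At $\mu=Q$,
\begin{equation}
U=(1+z^2)\left\{\Big[\frac{\ln\bz}{\bz}\Big]_+-\frac{\ln z}{\bz}\right\}-\frac32\Big[\frac1\bz\Big]_+
+\bz-\Big(\frac92+\frac{\pi^2}3\Big)\delta(\bz).
\end{equation}
With $p_z=z^2+\bz^2$ and $e(z)=p_z\ln(\bz/z)+2z\bz$, the gluon kernel for $Y=L$ becomes
\begin{eqnarray}
\frac{K_{g,+}+K_{g,-}}{a_g}&=&e\,(|F_{11}|^2+|F_{22}|^2)-p_z|D|^2+(e-p_z)(|G_{12}|^2+|G_{21}|^2)\nonumber\\
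&&+\,2z\bz(|\Sigma|^2+|F_{21}|^2)+\frac{2\bz(1+z^2)}{z}|F_{12}|^2 .
\end{eqnarray}

If $m_\tau$ is also neglected, the $x$ integral selects the second moments of the kernels and PDFs. Using $\int_0^1dz\,zU=-11/6$ and $\int_0^1dz\,ze=-1/4$, we obtain Table~\ref{tab1}. The spectrum is the sum over its rows of weight times moment.

\begin{table}[h]
\caption{Lepton weights for $X=Y=L$, exact in $m_\tau$, and second moments of the massless kernels at $\mu=Q$. The last two columns are in units of $a_q$ and $a_g$, the gluon being summed over helicities.}\label{tab1}
\begin{tabular}{|c|c|c|c|c|}\hline
Structure&$y^2\sum_{\tau\ \rm spin}$&Born&quark&gluon\\\hline
$|F_0|^2$&$|c_S|^2\,y(y+\rho)$&1&$25/6$&$-1/2$\\
$|D|^2/4$&$16|c_T|^2\,[y(y+\rho)+4\eta]$&1&$-1/6$&$-11/6$\\
$\re F_0^*D$&$-8\,\re(c_S^*c_T)\,y(2-y-\rho)$&1&$11/6$&0\\
$|F_{12}|^2$&$64|c_T|^2\,(1-y)$&0&$2/3$&$7/6$\\
$|F_{21}|^2$&$64|c_T|^2\,\eta(1-\rho)$&0&$1/6$&$1/6$\\
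$|G_{12}|^2$&$4|c_V|^2\,(1-\rho)$&1&$-7/12$&$-7/12$\\
$|G_{21}|^2$&$4|c_V|^2\,\eta(1-y)$&0&$1/12$&$-7/12$\\
$|\Sigma|^2$&$4|c_V|^2\,[4\eta+\rho(y+\rho)]$&0&$1/6$&$1/6$\\\hline
\end{tabular}
\end{table}

Let $q$, $\bar q$ and $g$ be the momentum fractions per nucleon of $q_i$, $\bar q_f$ and gluons, and let $N=q+\bar q$. Integration over $y$ gives, for unpolarized beam and target and $X=Y$,
\begin{eqnarray}
\frac{64\pi\sigma}{As}&=&\frac{|c_S|^2}{3}\Big[\Big(1+\frac{25}6a_q\Big)N-\frac12a_gg\Big]
+\frac{112|c_T|^2}{3}\Big[\Big(1+\frac{23}{42}a_q\Big)N-\frac{29}{42}a_gg\Big]\nonumber\\
&&-\,\frac{16}3\re(c_S^*c_T)\Big(1+\frac{11}6a_q\Big)(q-\bar q)\nonumber\\
&&+\,4|c_V|^2\Big[\Big(1-\frac29a_q\Big)q+\Big(1+\frac23a_q\Big)\frac{\bar q}3-\frac49a_gg\Big]. \label{total}
\end{eqnarray}
For $X\ne Y$, drop $c_T$ and exchange $q\leftrightarrow\bar q$. The PDFs and coefficients are taken at $\mu=Q$ and averaged over the Born distribution. At $\alpha_s=0$ the diagonal terms are those of Ref.~\cite{GKKLZ}.

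\section{Limits on the LFV scales}

\subsection{Expected limits from NA64}

The cross section is a Hermitian form $c^\dagger Hc$ in the coefficients. If $H$ is positive definite, a bound $\sigma\le\sigma_{\max}$ implies, by the Cauchy--Schwarz inequality,
\begin{equation}
|c_k|^2\le\sigma_{\max}\,(H^{-1})_{kk} \label{marg}
\end{equation}
for all values of the other coefficients. This bound is attained.

For light quarks and an unpolarized target, the only off-diagonal entry of $H$ connects $c_{S,XX}$ with $c_{T,XX}$. If $r$ is the correlation coefficient of this block, Eq.~(\ref{marg}) multiplies the single-operator limit on $\Lambda$ by $(1-r^2)^{1/4}$.

At LO and fixed $\mu$, the $y$-dependent factors of the first three weights in Table~\ref{tab1} integrate over $0<y<1-\rho$ to $(1-\rho)^2/6$ times $2+\rho$, $14+\rho$ and $4-\rho$. Moreover,
\begin{equation}
\frac{(4-\rho)^2}{(2+\rho)(14+\rho)}\le\frac47 .
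\end{equation}
The Cauchy--Schwarz inequality in $x$ then gives $r^2\le4/7$ for any nonnegative PDFs, with $m_\tau$ kept exact. At this order, cancellations can therefore lower a light-quark limit by at most the factor $(3/7)^{1/4}\simeq0.81$.

For numerical estimates we adopt the benchmark of Ref.~\cite{GKKLZ}: 150 GeV muons on iron, with $\sigma_{\max}=10^{-13}\times0.692\ {\rm GeV}^{-2}$. The vector entries of its Table II correspond to $N=0.226,\,0.241,\,0.042$ and $q-\bar q=0.163,\,0.166,\,0$ for $i=f=u,d,s$. With the representative values $\alpha_s=0.22$ and $g=0.45$, Eq.~(\ref{total}) yields Table~\ref{tab2}. Its last column uses the LO value $r^2=\frac47(q-\bar q)^2/N^2$.

\begin{table}[h]
\caption{Projected lower limits on $\Lambda^{\mu\tau}$ in TeV for $X=Y$ and $i=f=u,d,s$. They refer to coefficients at the typical $Q$ of a few GeV.}\label{tab2}
\begin{tabular}{|c|c|c|c|c|}\hline
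Operator&$\sigma_{\rm NLO}/\sigma_{\rm LO}$&LO~\cite{GKKLZ}&NLO, one operator&NLO, all operators\\\hline
$S$&1.18, 1.18, 1.10&3.00, 3.05, 2.01&3.12, 3.18, 2.06&2.9, 2.9, 2.1\\
$V$&0.97, 0.98, 0.88&5.52, 5.60, 3.36&5.49, 5.57, 3.25&5.5, 5.6, 3.3\\
$T$&1.00, 1.00, 0.90&9.90, 10.06, 6.50&9.90, 10.07, 6.33&9.1, 9.3, 6.3\\\hline
\end{tabular}
\end{table}

Like the limits it updates, Table~\ref{tab2} sets $m_\tau=0$. Restoring the mass requires the convolution~(\ref{master}). As a guide to its size, the $\tau$ mass lowers the $\nu_\tau N$ cross section at 100 GeV by 24\%~\cite{KR}, which corresponds to 7\% in $\Lambda$.

For heavy quarks the massless treatment breaks down. The same source table gives $N\simeq0.011$ for charm and $N\simeq3\times10^{-4}$ for bottom. Equation~(\ref{total}) would then halve the tensor $c\bar c$ cross section and make the $b\bar b$ cross sections negative. The massless treatment also ignores the thresholds. For $M_c=1.5$ GeV and $M_b=4.75$ GeV, producing $c$, $c\bar c$, $b$ or $b\bar b$ together with the $\tau$ requires parton momentum fractions above $0.04$, $0.08$, $0.15$ or $0.45$. Limits on these operators should instead be derived from Eqs.~(\ref{Kq}), (\ref{Rg}) and (\ref{pair}).

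\subsection{Limits from other experiments}

Operators with light quarks are already strongly constrained by $\tau$ decays~\cite{Husek,EIC}. Scattering is most promising for operators with charm and bottom~\cite{EIC}, where our mass-dependent kernels are needed. The $\mu\tau uc$ operators are a clear example. Since $m_\tau<m_D<m_\tau+m_\mu$, neither $\tau\to\mu D$ nor $D^0\to\tau\mu$ is allowed, whereas $\mu u\to\tau c$ proceeds on valence quarks. For mediators too heavy to be produced at the LHC, dilepton spectra also constrain these operators~\cite{AFS}.

\section{Polarized lepton beam and nuclear target}

For a nucleon of helicity $h_N$, one inserts $f_{j,h}=(f_j+hh_N\Delta f_j)/2$ in Eq.~(\ref{master}). Contrary to the statement in Ref.~\cite{GKKLZ}, the target spin therefore matters at leading twist.

Consider the light-quark scalar operators, and let $h_Y=\mp1$ for $Y=L,R$. By Eq.~(\ref{rule}), the polarized counterpart of $e(z)$ is $(2z-1)\ln(\bz/z)+2\bz$, whose second moment is $-1/6$. The scalar bracket in Eq.~(\ref{total}) becomes
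\begin{equation}
\Big(1+\frac{25}6a_q\Big)(N+h_Yh_N\Delta N)-a_g\Big(\frac g2+h_Yh_N\frac{\Delta g}3\Big),
\end{equation}
where $\Delta N$ and $\Delta g$ are the second moments of the polarized PDFs. The couplings $c_{S,XL}$ and $c_{S,XR}$ give the same cross section on an unpolarized target, whatever the beam polarization. They give opposite target asymmetries and can be separated in this way.

\section{Summary}

We have obtained the $e(\mu)-\tau$ conversion cross section through order $\alpha_s$ for the full set of dimension-six lepton-quark operators. It is exact in the $\tau$ and heavy-quark masses and includes all interference and helicity effects. The projected NA64 limits on light-quark operators shift by at most about 4\% at NLO. They survive arbitrary cancellations with a loss below 10\% for the benchmark moments. For charm and bottom, the massive kernels replace an approximation that is unstable at this order. Their numerical convolution with nuclear PDFs, and target-mass corrections, remain to be done.

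\appendix
\section{Polarized and unpolarized matrix elements}

We use light-front spinors~\cite{LB}. With the rows~(\ref{rows}), an outgoing quark with $p'^-=v$, $p'_x=\kappa$ and an outgoing antiquark with components $\bv$, $-\kappa$ are described by
\begin{equation}
\bar u_n=(a_n+\kappa e_n)/\sqrt v,\qquad w_n=(b_n+\kappa d_n)^T/\sqrt{\bv}.
\end{equation}
The incoming left-handed quark has $u=(0,1,0,0)^T/\sqrt z$.

A rotation of the partons about the $z$ axis leaves the diagonal elements of each block of $\V$ unchanged, and gives opposite phases to its 12 and 21 elements. We therefore calculate in the $xz$ plane. The azimuthal average then removes all products between these three classes of elements.

\subsection{Lepton line and Born term}

Take $X=Y=L$. The beam spinor has upper components $(\ell_1,\ell_2)=(-1,\sqrt\eta)/\sqrt y$. Writing $\bar u_\tau=(t_1,t_2,t_3,t_4)$, the two-component Fierz identities give
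\begin{equation}
F_{jk}=(c_S-4c_T)(t_1\ell_1+t_2\ell_2)\,\delta_{jk}+8c_T\,\ell_jt_k,\qquad
G=2c_V\begin{pmatrix}t_4\ell_2&-t_4\ell_1\\-t_3\ell_2&t_3\ell_1\end{pmatrix}.
\end{equation}
The spin sums follow from $\sum u_\tau\bar u_\tau=\slashed k'+m_\tau/Q$. They are $\sum t_j^*t_{k+2}=\delta_{jk}m_\tau/Q$ for $j,k=1,2$, and
\begin{equation}
y\sum\big(|t_1|^2,\ |t_2|^2,\ t_1^*t_2\big)=(1-\rho,\ 1-y,\ \sqrt\eta)
=y\sum\big(|t_4|^2,\ |t_3|^2,\ -t_3^*t_4\big).
\end{equation}
These give the weights in Table~\ref{tab1} and the vector-scalar and vector-tensor terms.

At Born level $v=1$, $\kappa=0$ and $z=\lambda$, so that $\bar u_1\V u=B_0/\sqrt\lambda$ and $\bar u_2\V u=-B_+/\sqrt\lambda$. The $\tau$ phase space is $dQ^2dy/16\pi^2$, and the quark phase space is $2\pi\lambda\,\delta(\zeta)/Q^2$. This yields Eq.~(\ref{master}) with $K_q=\B\delta(\zeta)$.

Two final partons have phase space $dv/8\pi$. Their contribution to a kernel is thus $a_{q,g}\int dv\,R$, where $R=\frac12\sum|\mathcal M|^2$ with coupling and color factors removed.

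\subsection{Gluon emission}

Let the emitted gluon have momentum $k_g$ with $k_g^-=\bv$. Then $2p\cdot k_g=\bv/z$, $2p'\cdot k_g=\zeta/z$ and $\kappa^2=\bv\nu/z$, where
\begin{equation}
\nu=\zeta-\bz\bv=v\zeta-zm^2\bv,\qquad 0\le\bv\le\omega .
\end{equation}
In the gauge $\varepsilon\cdot p=0$ the two diagrams sum to
\begin{equation}
\mathcal M=z\,\bar u_n\Big[\frac{2\varepsilon\cdot p'+\slashed\varepsilon\slashed k_g}{\zeta}\,\V
-\V\,\frac{\slashed\varepsilon\slashed k_g}{\bv}\Big]u .
\end{equation}
Both helicities have $2\varepsilon\cdot p'=\sqrt2\kappa/\bv$. With the rows $\phi=(\bv,\kappa)$ and $\phi'=(\kappa,-\bv)$, the matrix $\bv\slashed\varepsilon\slashed k_g/\sqrt2$ equals ${\rm diag}(0,\phi'^T\phi)$ for one helicity and $-{\rm diag}(\phi^T\phi',0)$ for the other. The four amplitudes are $\mathcal M=\sqrt{2z/v}\,A_k/\zeta$, with
\begin{eqnarray}
A_1&=&\frac{\kappa v}{\bv}B_0+\frac{v\zeta}zF_{12}-m\bv B_+,\qquad A_2=-\frac\kappa\bv B_+,\nonumber\\
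A_3&=&\frac\kappa\bv(\hz B_0+\zeta\bv D)-\frac{\zeta\nu}zF_{12}-\zeta(vF_{21}+mG_{21}),\\
A_4&=&\zeta v\Sigma-m\big[(\bv-\zeta)B_0+\zeta D\big]-\frac\kappa\bv(v\hz B_+-m\zeta\bv F_{12})-\zeta\kappa G_{21}.\nonumber
\end{eqnarray}

Squaring and averaging over the azimuth gives $R_q=\B R_0+R_1$, where
\begin{eqnarray}
R_0&=&\frac{1+\hz^2}{\bv\zeta}-\frac{2zm^2\hz}{\zeta^2}-\frac{1+v}\zeta,\\
R_1&=&\Big[(1+\hz)\Big(2-\frac{\bz\bv}\zeta\Big)-zm^2\Big]|B_+|^2+2z\,\re B_0^*D
+(zm^2+\bz\bv)\big(|D|^2+|G_{21}|^2\big)\nonumber\\
&&+\,zv\big(|\Sigma|^2+|F_{21}|^2\big)+\frac{v+\nu\zeta}z|F_{12}|^2\nonumber\\
&&+\,2m\,\re\Big[z(F_{21}^*G_{21}-\Sigma^*D)+z\Big(1-\frac\bv\zeta\Big)\Sigma^*B_0
-\frac{\bv+\nu\hz}\zeta B_+^*F_{12}\Big].
\end{eqnarray}
The term $R_1$ has no soft or collinear singularity and is linear in $\bv$. Its integral is $\omega$ times its value at $\bv=\omega/2$, which is Eq.~(\ref{R1bar}).

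In $4-2\epsilon$ dimensions, the only $O(\epsilon)$ term of the integrand that meets a pole is the universal collinear one, $1+\hz^2\to1+\hz^2-\epsilon\zeta^2$. We use it for both quark helicities, as in the standard helicity-conserving $\overline{\rm MS}$ scheme.

Set $\mu=Q$ and remove the factor $(4\pi)^\epsilon\Gamma(1-\epsilon)/\Gamma(1-2\epsilon)$. The measure contains $\kappa^{-2\epsilon}$, and $\kappa^2=\zeta^2t(1-t)/(z\bz)$ for $\bv=\omega t$. The integral of $R_0$ is therefore
\begin{equation}
\frac{(z\bz)^\epsilon}{\zeta^{1+2\epsilon}}\Big[-\frac{1+\hz^2}\epsilon+\zeta^2-\frac{2zm^2\hz}{\bz}(1+2\epsilon)\Big]
-\frac2\bz+\frac{\zeta}{2\bz^2}. \label{real}
\end{equation}
With $\bar\lambda=1-\lambda$, its $\delta(\zeta)$ term has the coefficient $(\lambda\bar\lambda)^\epsilon(\epsilon^{-2}+\epsilon^{-1}+2)$.

\subsection{Virtual correction and cancellation of poles}

Introduce Feynman parameters $\alpha,\beta\ge0$ with $\alpha+\beta\le1$, and let $W=\alpha p+\beta p'$. Between on-shell spinors the vertex correction is
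\begin{eqnarray}
\delta\V&=&\frac{a_q}2\Big(\frac{4\pi\mu^2}{Q^2}\Big)^\epsilon\Gamma(1+\epsilon)\int\frac{d\alpha\,d\beta}{(W^2)^\epsilon}
\Big[\frac{\gamma^\mu\gamma^\nu\V\gamma_\nu\gamma_\mu}{2\epsilon}-\frac{\mathcal N}{W^2}\Big],\\
\mathcal N&=&\Big[\frac2\lambda(1-\alpha-\beta)-2\beta m^2\Big]\V+2\beta m\,\slashed p\V+\gamma^\mu\slashed W\V\slashed W\gamma_\mu .
\end{eqnarray}
Only the first term of $\mathcal N$ is infrared divergent, and it is common to all operators. For $(\alpha,\beta)=\xi(1-t,t)$ one has $W^2=\xi^2t(1/\lambda-t)$, so that
\begin{equation}
\int\Big(\frac{Q^2W^2}{\mu^2}\Big)^{-\epsilon}=\frac{1+\epsilon(3-L)}2+O(\epsilon^2),\qquad
\int\frac\beta{W^2}=-\lambda l,\qquad \int\frac{\beta^2}{W^2}=-\frac{1+l}2 .
\end{equation}

We take the transverse vector vertex $G_{12}$ as a reference, and collect the differences from it in units of $a_q/2$.

\begin{itemize}
\item The double contraction multiplies scalar, vector and tensor vertices by $(4-2\epsilon)^2$, $(2-2\epsilon)^2$ and $4\epsilon^2$. The last term of $\mathcal N$ contains $4W^2\V$, $2W^2\V$ and $0$, respectively. The scalar thus differs from the reference by $3/\epsilon+6-3L$, and the tensor by $-1/\epsilon+L$. Renormalization of the operators removes these poles.
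\item The term $2\beta m\slashed p\V$ adds $2ml\,G_{22}$ to $B_0$ and $2ml\,F_{12}$ to $B_+$.
\item For $\V=\slashed JP_L$, the last term of $\mathcal N$ also contains $-4(W\cdot J)\slashed WP_L$. Since $J^+=G_{11}$ and $J^-=G_{22}$, this adds $mG_{22}-m(1+l)G_{11}$ to $B_0$.
\end{itemize}
Together these give Eq.~(\ref{Bp}).

The common infrared integral follows from
\begin{equation}
\int_0^1\frac{dt}{[t(1-\lambda t)]^{1+\epsilon}}=-\frac1\epsilon-\ln\bar\lambda
+\epsilon\Big[2{\rm Li}_2(\lambda)+\frac12\ln^2\bar\lambda\Big]+O(\epsilon^2).
\end{equation}
Half the heavy-quark wave-function constant contributes $-3/(2\epsilon)-2+\frac32\ln m^2$. In the normalization of Eq.~(\ref{real}), the reference virtual term is then $\delta(\zeta)$ times
\begin{equation}
-(\lambda\bar\lambda)^\epsilon\Big(\frac1{\epsilon^2}+\frac2\epsilon+4\Big)-\frac1{2\epsilon}
+2{\rm Li}_2(\lambda)+\ln^2\bar\lambda-\frac{\pi^2}3-2\bar\lambda l-L-2+\frac32\ln m^2 . \label{virt}
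\end{equation}

All poles cancel in the sum of Eq.~(\ref{real}), Eq.~(\ref{virt}) and the PDF counterterm $P(\hz)/\epsilon$. The dilogarithm drops out when $\ln\bz$ is moved inside the plus prescription, because
\begin{equation}
\int_0^1\frac{d\hz}{\zeta}\ln\frac{\bz}{\bar\lambda}={\rm Li}_2(\lambda)+\frac12\ln^2\bar\lambda .
\end{equation}
Using $zm^2=\bz-\zeta$ and restoring $\mu$, we obtain Eq.~(\ref{U}).

\subsection{Gluon fusion}

For an incoming gluon with $\varepsilon=(0,1,ih,0)/\sqrt2$, the two diagrams give
\begin{equation}
\mathcal M=-z\,\bar u_n\Big[\frac{2\varepsilon\cdot p'}{v\bv}\V
+\frac{\slashed p\slashed\varepsilon}{v}\V+\V\frac{\slashed p\slashed\varepsilon}{\bv}\Big]w_{n'} .
\end{equation}
Here $2\varepsilon\cdot p'=-\sqrt2\kappa$ and $\kappa^2=v\bv\chi/z$. The matrix $z\slashed p\slashed\varepsilon/\sqrt2$ has a single nonzero entry: $+1$ at position 21 for $h=-$, and $-1$ at position 34 for $h=+$. It maps $\bar u_n$ to $\theta_n\sqrt v\,e_n$, and $w_n$ to $\theta_n\sqrt{\bv}\,d_n^T$. Therefore
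\begin{equation}
\sqrt{\frac{v\bv}2}\,\mathcal M=\frac{z\kappa}{v\bv}(a_n|b_{n'})+\chi_n(e_n|b_{n'})+\chi_{n'}(a_n|d_{n'})
+\kappa(\chi-\theta_n-\theta_{n'})(e_n|d_{n'}).
\end{equation}
For $n=n'$ only the two middle terms interfere after the azimuthal average, and for $n\ne n'$ only the two outer ones. This gives Eq.~(\ref{Rg}).

For $m_i=0$, the residue at $\bv=0$ is the Born term times a splitting function. In $4-2\epsilon$ dimensions, the sum and difference of the two helicity splitting functions are $1-2\hz\zeta/(1-\epsilon)$ and $2\hz-1-2\epsilon\zeta$~\cite{Vogelsang}. To first order in $\epsilon$ the functions thus equal $\mathcal P-\epsilon\mathcal E$. They multiply the integral $-1/\epsilon+\ln[Q^2\zeta^2/(\mu^2z\bz)]$, and subtracting the pole leaves Eq.~(\ref{rule}).

\subsection{Checks}

{\it Vector current.} In units of $\alpha_s/2\pi$, the coefficients of $|G_{12}|^2$ and $|G_{21}|^2$ in the correction to $K_q$ and in $K_{g,+}+K_{g,-}$ equal $(H_1^{q,g}\pm H_3^{q,g})/2$. Here $H_k$ are the massive coefficient functions in the Appendix of Ref.~\cite{GKR}. The choice $G=1$ gives
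\begin{equation}
H_2^q-H_1^q=C_F\big\{\bar\lambda l\,\delta(\zeta)+\omega[2z-\bar\lambda(2+\hz)]\big\},
\end{equation}
also in agreement with that reference.

{\it Ward identity.} The vertex $\slashed qP_L$ has $G={\rm diag}(-1,1)$, so $B_0=m$, $\Sigma=0$ and $B_0'=m(2+3l)$. The same kernel results from a scalar vertex proportional to the $\overline{\rm MS}$ mass, $F_0=m[1-\frac12a_q(4+3\ln(\mu^2/M_f^2))]$, as it must.

{\it Tensor current.} Summed over the polarizations of the current, $R_q$ becomes a Lorentz invariant. For the tensor, this sum is $R_q$ at $F=\sigma_3$ minus twice the coefficients of $|F_{12}|^2$ and $|F_{21}|^2$.

At $m=0$ it equals $R_0+4(1-v/z)$, compared with $R_0+2$ for the vector and $R_0$ for the scalar. For a timelike current the overall sign reverses, and $v/z$ becomes the squared quark-pair mass in units of $q^2$. Integrating over the three-body phase space, the scalar and tensor real corrections differ from the vector one by $a_q$ and $-a_q/3$. Adding the vertex constants $6a_q$ and $0$, and the vector correction $\alpha_s/\pi$, we recover the known values $\frac{17}3\alpha_s/\pi$~\cite{BL} and $\frac79\alpha_s/\pi$~\cite{BB}.

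As a spot check of the massive terms, take $m_f=1$ and $m_i=0$. The same tensor sum of $R_++R_-$ at $(z,v)=(1/5,1/2)$ is $-14.72$. The sum of $R_q$ at the crossed point $(z,v)=(-2,6)$ is $+14.72$, as crossing requires.

\begin{thebibliography}{99}
\bibitem{ZEUS} S.~Chekanov {\it et al.} (ZEUS), Phys. Rev. D {\bf 65}, 092004 (2002).
\bibitem{GKKM} S.~N.~Gninenko, M.~M.~Kirsanov, N.~V.~Krasnikov and V.~A.~Matveev, Mod. Phys. Lett. A {\bf 17}, 1407 (2002).
\bibitem{Sher} M.~Sher and I.~Turan, Phys. Rev. D {\bf 69}, 017302 (2004).
\bibitem{GKKLZ} S.~Gninenko, S.~Kovalenko, S.~Kuleshov, V.~E.~Lyubovitskij and A.~S.~Zhevlakov, Phys. Rev. D {\bf 98}, 015007 (2018), arXiv:1804.05550.
\bibitem{Husek} T.~Husek, K.~Mons\'alvez-Pozo and J.~Portol\'es, JHEP {\bf 01}, 059 (2021), arXiv:2009.10428.
\bibitem{EIC} V.~Cirigliano, K.~Fuyuto, C.~Lee, E.~Mereghetti and B.~Yan, JHEP {\bf 03}, 256 (2021), arXiv:2102.06176.
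\bibitem{TUY} M.~Takeuchi, Y.~Uesaka and M.~Yamanaka, Phys. Lett. B {\bf 772}, 279 (2017).
\bibitem{Kiyo} Y.~Kiyo, M.~Takeuchi, Y.~Uesaka and M.~Yamanaka, arXiv:2107.10840.
\bibitem{Maitra} W.~Maitra, C.~A.~Arg\"uelles, P.~S.~B.~Dev, I.~Martinez-Soler and M.~Sen, arXiv:2606.19723.
\bibitem{Gott} T.~Gottschalk, Phys. Rev. D {\bf 23}, 56 (1981).
\bibitem{GKR} M.~Gl\"uck, S.~Kretzer and E.~Reya, Phys. Lett. B {\bf 380}, 171 (1996), hep-ph/9603304.
\bibitem{KR} S.~Kretzer and M.~H.~Reno, Phys. Rev. D {\bf 66}, 113007 (2002), hep-ph/0208187.
\bibitem{GGR} M.~Gl\"uck, R.~M.~Godbole and E.~Reya, Z. Phys. C {\bf 38}, 441 (1988); {\bf 39}, 590(E) (1988).
\bibitem{Berger} E.~L.~Berger, J.~Gao, C.~S.~Li, Z.~L.~Liu and H.~X.~Zhu, Phys. Rev. Lett. {\bf 116}, 212002 (2016).
\bibitem{Ratcliffe} P.~G.~Ratcliffe, hep-ph/0412157.
\bibitem{BFPS} C.~W.~Bauer, S.~Fleming, D.~Pirjol and I.~W.~Stewart, Phys. Rev. D {\bf 63}, 114020 (2001).
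\bibitem{AFS} A.~Angelescu, D.~A.~Faroughy and O.~Sumensari, Eur. Phys. J. C {\bf 80}, 641 (2020).
\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980).
\bibitem{Vogelsang} W.~Vogelsang, Phys. Rev. D {\bf 54}, 2023 (1996).
\bibitem{BL} E.~Braaten and J.~P.~Leveille, Phys. Rev. D {\bf 22}, 715 (1980).
\bibitem{BB} P.~Ball and V.~M.~Braun, Phys. Rev. D {\bf 54}, 2182 (1996).
\end{thebibliography}

\end{document}
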